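\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\KK{\mathbb{K}}\def\FF{\mathbb{F}}\def\bA{\mathbb{A}}
\def\HH{\mathbb{H}}\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}
\def\PG{\mathsf{PG}}\def\eps{\epsilon}
\def\<{\langle}\def\>{\rangle}

\title{Domestic collineations of polar spaces:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collineation of a polar space is domestic if no chamber is opposite its image. We give a short direct proof of Parkinson and Van Maldeghem's classification of these collineations, and correct its statement in a boundary case.
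\end{abstract}

\section*{Introduction}

An automorphism of a spherical building usually sends some chamber to an opposite one. Those that do not are called \emph{domestic}. They were studied in projective and polar spaces by Temmermans, Thas and Van Maldeghem \cite{TTM11,TTM12}, and Parkinson and Van Maldeghem classified them for the buildings of types $\mathsf B_n$, $\mathsf C_n$ and $\mathsf D_n$ in \cite[Theorems 1--9]{PVM}. The purpose of this paper is to give a simpler proof of that classification.

Throughout, $\Pi$ is a nondegenerate polar space of finite rank $n\geq3$ with at least three points on each line, and $n\geq 4$ if $\Pi$ is not thick. \emph{Dimension always means vector dimension}, so points have dimension $1$. A subspace of $\Pi$ has \emph{corank} $i\leq n-1$ if it meets every singular $(i+1)$-space and misses some singular $i$-space. Let $\theta$ be a collineation of $\Pi$. A singular subspace $U$ is \emph{non-domestic} if it is opposite $U^\theta$, and $\theta$ is \emph{point-domestic} if no point is non-domestic. We put
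\[
r=r(\theta)=\max\{\dim U\mid U\text{ is non-domestic}\}.
\]

The results of \cite{PVM} are phrased in terms of opposition diagrams. By \cite{PVMa,PVMb}, the diagram of $\theta$ is $\mathsf X^2_{n;r/2}$ if $\theta$ is point-domestic and $\mathsf X^1_{n;r}$ otherwise, where $\mathsf X\in\{\mathsf B,\mathsf C,\mathsf D\}$. In the second case, and if $\Pi$ has no Fano planes, $\theta$ is domestic exactly when $r\leq n-1$ ($\Pi$ thick) or $r\leq n-2$ ($\Pi$ not thick). These facts serve only to translate statements, and our proofs do not depend on them. As in \cite{PVM}, a domestic collineation is of \emph{class}~I if it is not point-domestic. Otherwise it is of \emph{class}~II or III, according as it does or does not fix a point.

We begin with class I. Say that $\theta$ is of \emph{Baer type} if either
\begin{itemize}
\item $\Pi$ has equation $\sum_{j=1}^n \bar x_{-j}x_j\in Z(\HH)$ in $\PG(2n-1,\HH)$, where $\HH$ is a quaternion division algebra with its standard involution, and in some basis $\theta$ applies a nontrivial inner automorphism of $\HH$ to the coordinates; or
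\item $\Pi$ is non-embeddable and $\theta$ induces a Baer collineation in some plane.
\end{itemize}

\begin{main}\label{T1}
Let $\theta$ be a collineation of $\Pi$.
\begin{enumerate}
\item[$(1)$] If $r\leq n-2$, then $\theta$ fixes pointwise a subspace of corank $r$.
\item[$(2)$] If $r=n-1$ and $\Pi$ is thick, then every maximal singular subspace contains a fixed point. If moreover $\theta$ is neither point-domestic nor of Baer type, then $\theta$ fixes pointwise a subspace of corank $r$.
\item[$(3)$] Conversely, if $i$ is the least corank of a pointwise fixed subspace, then $r=i$.
\end{enumerate}
\end{main}

In \cite[Theorem 1]{PVM} this is stated without the exception for Baer type. In that form it is false: Example~\ref{ex} is a class I collineation with $r=n-1$ that fixes no subspace of corank $r$ pointwise.

We turn to classes II and III. The notation $V,f,Q,\sigma$ for the space and forms defining $\Pi$ is recalled in Section~\ref{sec:back}. We read $Q$ as $0$ when $\Pi$ is not orthogonal.

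\begin{main}\label{T2}
A nontrivial collineation $\theta$ is point-domestic if and only if $\Pi$ is orthogonal, symplectic or Hermitian over a commutative field $\KK$ and one of the following holds.
\begin{enumerate}
\item[$(a)$] $\Pi$ is orthogonal, or symplectic in characteristic $2$, and $\theta$ is a product of $i$ axial elations whose axes span a singular $2i$-space.
\item[$(b)$] $\Pi$ is symplectic in characteristic not $2$, and $\theta$ is induced by $1$ on $V_+$ and $-1$ on $V_-$, where $V=V_+\perp V_-$ and $\dim V_-=2i\leq n$.
\item[$(c)$] $\Pi$ is hyperbolic, and $\theta$ is a homology whose axes are disjoint maximal singular subspaces.
\item[$(d)$] $\Pi$ is minimal Hermitian, and $\theta$ applies $\sigma$ to the coordinates in a basis for which $f(x,y)=\sum_{j=1}^n(x_{-j}^\sigma y_j-x_j^\sigma y_{-j})$.
\item[$(e)$] $\theta$ is induced by a $\sigma$-semilinear similitude $g$ such that $f(gx,x)=tQ(x)$ for some $t\in\KK$ and all $x\in V$, and $\bA=\KK+\KK g$ is a division ring.
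\end{enumerate}
There are fixed points in cases $(a)$--$(d)$ and none in case $(e)$. We have $r=2i$ in cases $(a)$ and $(b)$, and $r=2\lfloor n/2\rfloor$ in the others.
\end{main}

\begin{main}\label{T3}
In case $(e)$ the rank $n$ is even, the lines of $\PG(V)$ stabilised by $\theta$ form the spread of $1$-dimensional $\bA$-subspaces, and the singular subspaces stabilised by $\theta$ form a polar space $\Pi'$ of rank $n/2$ over $\bA$.
\begin{enumerate}
\item[$(1)$] If $\Pi$ is symplectic, then $\theta$ is an involution, $\bA/\KK$ is a quadratic extension, inseparable in characteristic $2$, and $\Pi'$ is symplectic.
\item[$(2)$] If $\Pi$ is orthogonal, then it is not parabolic, $\bA/\KK$ is a quadratic extension, and every nontrivial collineation of $\PG(V)$ stabilising each line of the spread is a class \emph{III} collineation of $\Pi$. If $\bA/\KK$ is separable, then $\Pi'$ is Hermitian, and is minimal when $\Pi$ is hyperbolic. If $\bA/\KK$ is inseparable and $\Pi$ is hyperbolic, then $\Pi'$ is the subspace $\sum Y_{-j}Y_j\in\KK$ of the symplectic polar space over $\bA$.
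\item[$(3)$] If $\Pi$ is Hermitian, then $\theta$ is an involution, and no other nontrivial collineation of $\Pi$ fixes all points of $\Pi'$. The ring $\bA$ is a quaternion algebra over the fixed field of $\sigma$. The space $\Pi'$ is defined by a skew-Hermitian form for a nonstandard involution of $\bA$ with $3$-dimensional fixed space, and is minimal when $\Pi$ is.
\end{enumerate}
Conversely, if $n$ is even and $\Pi$ is symplectic, hyperbolic or minimal Hermitian, then every division ring $\bA\supset\KK$ of the kind described in $(1)$, $(2)$ or $(3)$, respectively, occurs.
\end{main}

The remaining classification theorems of \cite{PVM} are contained in these results. Its Theorem~2 is Corollary~\ref{cor:sp} below. Its Theorem~3 is the case $r=2$ of our Theorem~\ref{T2}, namely $(a)$ and $(b)$ with $i=1$, and $(d)$ with $n=3$. Here too a correction is needed: the ideal Baer collineations in rank $3$ with diagram $\mathsf B^2_{3;1}$ are those in $(d)$, and Example~\ref{ex} shows that there are others. Its Theorem~4 is our Theorem~\ref{T2} for split polar spaces, and its Theorems 5--9 are in our Theorem~\ref{T3}. We do not discuss \cite[Theorems 10 and 11]{PVM}, which concern the realisation of diagrams.

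The proof in \cite{PVM} takes Theorem~\ref{T1}(1) from \cite[Theorem 6.1]{TTM12}. It then uses the classifications in ranks $2$ and $3$, induction through residues, the Klein correspondence, triality, and matrix calculations for each family. We use none of these. For Theorem~\ref{T1} we choose a maximal singular subspace that meets its image as little as possible, and move it through the polar space. For Theorems~\ref{T2} and~\ref{T3} we show that point-domesticity is the single identity $f(gx,x)=tQ(x)$. This gives a quadratic equation for $g$, and the five cases are the ways in which that equation can split or fail to split.

Several ingredients are borrowed. Lemma~\ref{lem:fix} reworks the argument of \cite[Lemma 2.1]{PVM}, which follows \cite{TTM12}. Deducing commutativity from an alternating form, and the uniqueness argument in Theorem~\ref{T3}(3), are ideas from \cite[Section 3]{PVM}. That every plane contains a fixed point of an ideal Baer collineation was observed in \cite{TTM12}. We also use a variant of a lemma of Dieudonn\'e on traces \cite{Die}, a case of Baer's analysis of plane collineations \cite{Baer}, Wall's form $f((g-1)x,y)$ \cite{Wall}, and the passage between quadratic and Hermitian forms as in \cite{Jac}. What we need of these is proved below.

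Section~\ref{sec:back} lists the standard facts that we assume. Theorem~\ref{T1} is proved in Section~\ref{sec:I}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{sec:pd}.

\section{Background and definitions}\label{sec:back}

\subsection{Polar spaces}

We write $p\perp q$ if the points $p,q$ are equal or collinear. The following facts are in \cite[Chapter 7]{Tits}. A point is collinear with all of a singular subspace or with a hyperplane of it, and $M^\perp=M$ for a maximal singular subspace $M$. A singular $(n-1)$-space lies in at least two maximal singular subspaces, and in at least three if $\Pi$ is thick. Singular subspaces $U,U'$ of equal dimension are opposite if and only if $U^\perp\cap U'=\emptyset$, and this condition is symmetric. In that case $X\mapsto X^\perp\cap U'$ is a duality from $U$ to $U'$, and $U^\perp\cap U'^\perp$ is a nondegenerate polar space of rank $n-\dim U$.

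A subspace is \emph{stable} if $\theta$ maps it to itself. If one of two opposite stable lines is fixed pointwise, then so is the other, since the projection between them commutes with $\theta$. A non-domestic subspace contains no fixed point. A collineation of a plane is a \emph{Baer collineation} if its fixed points form a proper subplane that meets every line.

\subsection{Forms}

We use Tits' classification \cite[Chapters 7--9]{Tits}. Either $\Pi$ is \emph{non-embeddable}, in which case it is thick of rank $3$ and its planes are coordinatised by an octonion division algebra, or $\Pi$ consists of the singular subspaces of a right vector space $V$ over a division ring $\KK$. The dimension of $V$ may be infinite. In the second case there are an anti-automorphism $\sigma$ of $\KK$ with $\sigma^2=1$ and a biadditive form $f$ with $f(xa,yb)=a^\sigma f(x,y)b$ and $f(y,x)=\eps f(x,y)^\sigma$, of one of three kinds.
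\begin{itemize}
\item \emph{Orthogonal}: $\sigma=1$, $\eps=1$, the form $f$ is the polar form of a quadratic form $Q$, and $x$ is singular if $Q(x)=0$. We call $\Pi$ \emph{hyperbolic} if $\dim V=2n$ (it is then not thick) and \emph{parabolic} if $\dim V=2n+1$.
\item \emph{Symplectic}: $\sigma=1$, $\eps=-1$, the form $f$ is alternating, and every vector is singular.
\item \emph{Unitary}: $\sigma\neq1$, $\eps=-1$, the group $\KK_0=\{a+a^\sigma\mid a\in\KK\}$ contains $1$, and $x$ is singular if $q(x)=0$. Here $q\colon V\to\KK/\KK_0$ satisfies $q(xa)=a^\sigma q(x)a$ and $q(x+y)=q(x)+q(y)+f(x,y)$. If $\KK$ is commutative, then $\Pi$ is \emph{Hermitian}, and $x$ is singular if and only if $f(x,x)=0$. A unitary space is \emph{minimal} if $\dim V=2n$.
\end{itemize}
Singular points are collinear exactly when they are orthogonal, and $V^\perp$ contains no singular point. Every collineation $\theta$ is induced by a \emph{similitude}. This is a bijection $g$ of $V$, semilinear for some automorphism $\tau$, with $f(gx,gy)=\mu f(x,y)^\tau$ for a constant $\mu\ne0$, and with $Q(gx)=\mu Q(x)^\tau$ in the orthogonal case. We may rescale $g$ to $x\mapsto(gx)c$ for any $c\neq0$.

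If $e$ is singular and $f(x,e)\neq0$, then $x+e\KK$ contains a singular vector. Hence:
\begin{itemize}
\item[(S)] A subspace $W$ of $V$ that contains a singular vector $e$ with $W\not\subseteq e^\perp$ is spanned by $e$ and the singular vectors $x\in W$ with $f(x,e)=1$.
\end{itemize}
When $\Pi$ is orthogonal, or symplectic in characteristic $2$, the \emph{axial elation} with axis the singular line $\<a,b\>$ is the isometry $x\mapsto x+bf(a,x)-af(b,x)$.

\section{Class I collineations}\label{sec:I}

\subsection{Generic subspaces}

For a maximal singular subspace $M$ put $D(M)=M\cap M^\theta$. Let $d$ be the least value of $\dim D(M)$, and call $M$ \emph{generic} if it attains this value.

\begin{lemma}\label{lem:rd}
A common complement in $M$ of $D(M)$ and $D(M)^{\theta^{-1}}$ is non-domestic. We have $r=n-d$, and every maximal singular subspace containing a non-domestic $r$-space is generic.
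\end{lemma}

\begin{proof}
Let $U$ be such a complement; one exists because the two subspaces have equal dimension. A point of $U^\perp\cap U^\theta$ is collinear with $U$ and with $D(M)$, so it lies in $M$, and hence in $D(M)\cap U^\theta=\emptyset$. Thus $U$ is non-domestic and $r\geq n-d$. Conversely, if $U\subseteq M$ is non-domestic, then it is disjoint from $D(M)\subseteq (U^\theta)^\perp$, so $\dim D(M)\leq n-\dim U$.
\end{proof}

In the next two lemmas we assume
\begin{equation}\label{H}
d\geq2,\quad\text{or}\quad d=1\text{ and $\Pi$ is thick.}
\end{equation}

\begin{lemma}\label{lem:fix}
If $M$ is generic, then $D(M)$ is fixed pointwise.
\end{lemma}

\begin{proof}
Suppose that $p\in D(M)$ is not fixed. Choose a hyperplane $H$ of $M$ that contains $p$ but not $p^{\theta^{-1}}$, and that does not contain $D(M)$ if $d\geq2$. Consider the maximal singular subspaces $N\neq M$ through $H$. If $N\cap M^\theta\not\subseteq H$, then $N=\<H,H^\perp\cap M^\theta\>$, and so $D(M)\subseteq N\cap M=H$. This happens for at most one $N$, and for none if $d\geq2$. By \eqref{H} we can therefore choose $N$ with $N\cap M^\theta\subseteq H$.

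Since $N^\theta\cap M^\theta=H^\theta$ does not contain $p$, we have $p^\perp\cap N^\theta=H^\theta$. As $p\in N$, it follows that $D(N)\subseteq N\cap H^\theta\subseteq D(M)\setminus\{p\}$. This contradicts the minimality of $d$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $M$ be generic and let $N$ be any maximal singular subspace. There are generic subspaces $M=M_0,M_1,\ldots,M_k$ with $\dim(D(M_{j-1})\cap D(M_j))\geq d-1$ for all $j$ and $D(M_k)\subseteq N$.
\end{lemma}

\begin{proof}
If $D(M)\not\subseteq N$, choose a hyperplane $H$ of $M$ containing $M\cap N$ but not $D(M)$. As $H$ is spanned by $M\cap N$ and $n-1-\dim(M\cap N)$ further points, $H^\perp\cap N$ is larger than $M\cap N$. Take a point $x\in (H^\perp\cap N)\setminus M$ and put $M_1=\<H,x\>$. Now $H$ contains a complement of $D(M)$ in $M$, so $M_1$ is generic by Lemmas~\ref{lem:rd} and~\ref{lem:fix}. Also $D(M_1)$ contains the pointwise fixed subspace $H\cap D(M)$. Since $M_1\cap N$ is larger than $M\cap N$, repeating this step terminates.
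\end{proof}

Write $p\sim q$ if $p$ and $q$ lie in a common pointwise fixed singular subspace.

\begin{lemma}\label{lem:comp}
Let $L$ be a pointwise fixed line and let $S=\{p\mid p\sim l\text{ for some }l\in L\}$. Then $S$ is a subspace, and $z\sim p\in S$ implies $z\in S$.
\end{lemma}

\begin{proof}
A plane with two pointwise fixed lines is fixed pointwise, so $p\sim q\sim s$ and $p\perp s$ imply $p\sim s$. We claim that $p\sim q\sim s\sim u$ and $p\perp u$ imply $p\sim u$. If $p\perp s$ or $q\perp u$, apply the previous remark twice. Otherwise $pu$ is a stable line opposite the pointwise fixed line $qs$, and the claim follows.

If $z\sim p\sim l\in L$, take $l'\in L\cap z^\perp$. Then $z\sim p\sim l\sim l'$, so $z\sim l'$ and $z\in S$. If $p,q\in S$ are collinear, then $p\sim l\sim l'\sim q$ for some $l,l'\in L$. So $p\sim q$, and the line $pq$ lies in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, parts $(1)$ and $(3)$]
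If $r\leq n-2$, then $d\geq2$. Take a generic $M$ and a line $L\subseteq D(M)$, and let $S$ be as in Lemma~\ref{lem:comp}. In Lemma~\ref{lem:move} consecutive subspaces $D(M_j)$ meet, so all of them lie in $S$. Hence $S$ meets every maximal singular subspace in dimension at least $n-r$, and so meets every singular $(r+1)$-space. It misses every non-domestic $r$-space, so it has corank $r$.

In $(3)$, every singular subspace of dimension greater than $i$ contains a fixed point, so $r\leq i\leq n-1$. If $r<i$, then $(1)$ contradicts the minimality of $i$.
\end{proof}

\subsection{The case $r=n-1$}

The first assertion of Theorem~\ref{T1}(2) follows from Lemmas~\ref{lem:fix} and~\ref{lem:move}. For the second we treat embeddable and non-embeddable spaces separately.

\begin{prop}\label{prop:lin}
Let $\Pi$ be embeddable and assume \eqref{H}. Then one of the following holds.
\begin{enumerate}
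\item[$(i)$] $\theta$ is induced by a linear isometry $g$ such that $g-1$ has rank $r$.
\item[$(ii)$] $r=n-1$, the space $\Pi$ is minimal Hermitian, and $\theta$ is point-domestic.
\item[$(iii)$] $r=n-1$ and $\theta$ is of Baer type.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be generic. For a complement $U$ of $D(M)$ in $M$ put $W_U=(U+gU)^\perp$, so that $V=U\oplus gU\oplus W_U$ and $D(M)\subseteq W_U$. Every singular point $x$ of $W_U$ is fixed. Indeed, a maximal singular subspace $N\supseteq\<U,x\>$ is generic, so $N=U\oplus D(N)$ and $x\in N\cap W_U=D(N)$.

Fix $U$, a nonzero $e\in D(M)$, and a singular $e'\in W_U$ with $f(e',e)=1$. Scale $g$ so that $ge'=e'$. The subspace $W_0=W_U\cap\<e,e'\>^\perp$ is stable, because $W_U$ is spanned by fixed points.

\emph{Step 1: $ge=e$, and $\tau=1$ except over the polar spaces in $(ii)$ and $(iii)$.}
Suppose that $W_0\neq0$. For $w\in W_0$ some vector $e'+w+ea$ is singular, hence is mapped to a multiple of itself, and comparing components gives $gw=w$. Thus $\tau=1$. A singular vector $e+w+e'a$ with $w\neq0$ now gives $ge=e$.

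Suppose that $W_0=0$. Then $r=n-1$ and $\dim V=2n$, so $\Pi$ is not orthogonal, by \eqref{H}. The vector $e'+ea$ is singular for all $a\in\KK_0$, where we put $\KK_0=\KK$ in the symplectic case. Hence $ge=e$ and $\tau$ fixes $\KK_0$ pointwise. Assume that $\tau\neq1$, so that $\Pi$ is unitary. Let $s\in\KK_0$ and $a^\tau\neq a$. Then $\tau$ fixes
\[
c=sa-as=(sa+a^\sigma s)-(a+a^\sigma)s\qquad\text{and}\qquad a^\sigma c=a^\sigma sa-(a^\sigma a)s,
\]
but not $a^\sigma$, so $c=0$. The elements moved by $\tau$ generate $\KK$ additively, so $\KK_0$ is central. Every $a\in\KK$ is therefore a root of the central polynomial $X^2-(a+a^\sigma)X+a^\sigma a$. If $\KK$ is commutative, then $a^\tau\in\{a,a^\sigma\}$ for all $a$, and $\tau=\sigma$ because a group is not the union of two proper subgroups. Otherwise $\KK$ is quadratic over its centre, hence a quaternion algebra, $\sigma$ is its standard involution, $\KK_0$ is its centre, and $\tau$ is inner by the Skolem--Noether theorem.

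\emph{Step 2: the fixed vectors.}
Since $g$ fixes $e$ and $e'$, we have $\mu=1$. Let $E$ be the span of the singular vectors fixed by $g$, and let $U'$ be any complement of $D(M)$ in $M$. A singular $x\in W_{U'}$ with $f(x,e)=1$ spans a fixed point and satisfies $f(gx,e)=1$, so $gx=x$. Hence $W_{U'}\subseteq E$ by (S).

For a linear form $\phi$ on $U$ define $y_\phi\in U$ and $z_\phi\in gU$ by
\[
f(y_\phi,gu)=\phi(u)^\tau,\qquad f(z_\phi,u)=\phi(u)\qquad(u\in U).
\]
Then $e'-y_\phi-z_\phi\in W_{U'}$ for $U'=\{u+e\phi(u)\mid u\in U\}$, and so $y_\phi+z_\phi\in E$.

If $\tau=1$, these vectors form an $r$-dimensional subspace of $U\oplus gU$. So $\ker(g-1)\supseteq E$ has codimension at most $r$. It meets $U$ trivially, and $(i)$ holds.

If $a^\tau\neq a$ for some $a$, then replacing $\phi$ by $a\phi$ shows that $y_\phi(a^\tau)^\sigma+z_\phi a^\sigma\in E$. So $y_\phi,z_\phi\in E$ for all $\phi$, and $E=V$. Thus $V$ has a basis of singular vectors fixed by $g$. In the quaternion case this is $(iii)$. In the Hermitian case any two of these vectors satisfy $f(x,y)=f(gx,gy)=f(x,y)^\sigma=-f(y,x)$. The bilinear form $f(gx,y)$ is then alternating, and $(ii)$ holds.
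\end{proof}

In case $(i)$ the singular points of $\ker(g-1)$ form a pointwise fixed subspace of corank $r$. The next proposition therefore completes the proof of Theorem~\ref{T1}.

\begin{prop}\label{prop:3}
Let $\Pi$ be thick of rank $3$. Suppose that every plane contains a fixed point and that $\theta$ induces a Baer collineation in no plane. Then some pointwise fixed subspace meets every plane.
\end{prop}

\begin{proof}
Call a line \emph{partial} if it has two fixed points but is not fixed pointwise. Let $L$ be partial and let $\pi$ be a plane through $L$.

\emph{Step 1: $\theta$ induces in $\pi$ a homology with centre on $L$.}
Let $x\in L$ be non-fixed, let $J\neq L$ be a line of $\pi$ through $x$, and let $N\neq\pi$ be a plane through $J$. A fixed point of $N$ is collinear with $J$ and with $x^\theta$, hence with $\pi$, so it lies on $J$. Thus every line of $\pi$ has a fixed point, and $\pi$ is stable. By hypothesis the fixed points of $\pi$ contain no quadrangle, so all but at most one of them lie on a line $J_0$. Each line $J$ has a fixed point off $L$. Therefore $J_0\neq L$, the remaining fixed point is on $L$, and $J_0$ is fixed pointwise. In particular $L$ has exactly two fixed points.

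\emph{Step 2: the centre does not depend on $\pi$.}
Take a plane meeting $\pi$ in just one point, which is non-fixed and off $L$. This is its only point in $L^\perp$, so it contains a fixed point $y\notin L^\perp$. Let $v$ be the fixed point of $L$ not collinear with $y$. For each plane $\rho\supseteq L$ the stable line $y^\perp\cap\rho$ contains a fixed point $w_\rho\notin L$, and $v$ is the centre in $\rho$ if and only if $vw_\rho$ is not fixed pointwise. For $\rho\neq\rho'$ we have $v\not\perp y$ and $w_\rho\not\perp w_{\rho'}$, so the stable lines $vw_\rho$ and $yw_{\rho'}$ are opposite. Given two planes $\rho$ through $L$, we take a third for $\rho'$ and see that they have the same centre.

\emph{Step 3.}
Let $S$ be the set of fixed points that are not the centre of a partial line. Suppose that the centre $c$ of $L$ lies on a pointwise fixed line $J$. Then $J\not\subseteq\pi$, and $J^\perp\cap\pi$ is a partial line with centre $c$. The plane it spans with $J$ contradicts Step~2, as no pointwise fixed line of a homology contains the centre. So $S$ contains all pointwise fixed lines. Two points of $S$ never span a partial line, so $S$ is a subspace.

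Finally, let $c$ be a fixed point of a plane $N$. If $c\notin S$, it is the centre of some partial line $L$. Then $N\cap L^\perp$ contains a line lying in a plane through $L$. This line meets the axis of that plane, and the axis lies in $S$.
\end{proof}

\begin{example}\label{ex}
Let $\HH$ be the real quaternions, let $V=\HH^6$, and let $f(x,y)=\sum_{j=1}^3(\bar x_{-j}y_j-\bar x_jy_{-j})$. Let $g$ conjugate each coordinate by $\mathbf i$. The vector $x$ with $(x_{-1},x_1,x_{-2},x_2,x_{-3},x_3)=(1,\mathbf i,\mathbf j,\mathbf k,0,0)$ has $f(x,x)=0$ and $f(gx,x)=4\mathbf i$, so $\theta$ is not point-domestic.

The stable subspaces are those spanned by vectors of $\CC^6$. So $\theta$ induces a Baer collineation in every stable plane, and each point of such a plane lies on a stable line in it. The planes through $\<e_1,e_2\>$ are obtained by adjoining $e_3$ or $e_{-3}+e_3s$ with $s\in\RR$, and are stable. By Witt's theorem in $\CC^6$, every plane through any stable line is stable. Thus $\theta$ is an ideal Baer collineation in the sense of \cite{PVM}.

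Given a plane $N$, choose a stable plane $\pi$ with $N\cap\pi$ as large as possible. If $N\cap\pi$ were at most a point, it would lie on a stable line $J$ of $\pi$, and some plane through $J$ would meet $N$ in more. So $N\cap\pi$ contains a line, and hence a fixed point. Thus $r\leq2$.

Now let $p$ be a fixed point of a stable plane $\pi$, let $J$ be a non-stable line of $\pi$ through $p$, and let $N\neq\pi$ be a plane through $J$. A fixed point of $N$ is collinear with $J$ and $J^\theta$, so it lies in $\pi\cap N=J$ and equals $p$. A pointwise fixed subspace meeting every plane would therefore contain the whole Baer subplane of $\pi$, and hence $\pi$, which is impossible. By Theorem~\ref{T1}(1) we have $r=2$. So $\theta$ is of class I, with diagram $\mathsf B^1_{3;2}$, and fixes no subspace of corank $2$ pointwise.
\end{example}

\begin{cor}\label{cor:sp}
Let $\Pi$ be symplectic. The collineations with diagram $\mathsf C^1_{n;1}$ are the nontrivial transvections (long root elations). Those with diagram $\mathsf C^1_{n;2}$ are the products of two nontrivial transvections with distinct collinear centres, and the elements other than $\pm1$ and transvections of the groups $\mathsf{Sp}(R)$, with $R$ a nondegenerate $2$-space.
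\end{cor}

Here $\mathsf{Sp}(R)$ acts trivially on $R^\perp$. It is the group generated by two opposite long root groups.

\begin{proof}
Two subspaces of codimension at most $2$ in $V$ meet. So by Proposition~\ref{prop:lin}, for $k\leq2$ we have $r=k$ if and only if $\theta$ is induced by an isometry $g$ for which $R=(g-1)V=\ker(g-1)^\perp$ has dimension $k$. For $k=1$ this says that $g$ is a transvection. Let $k=2$. If $R$ is nondegenerate, then $g\in\mathsf{Sp}(R)$, and $\theta$ is point-domestic exactly when $g$ is scalar on $R$. If $R$ is singular, then $f((g-1)x,y)$ is a symmetric form of rank $2$. It is non-alternating exactly when $\theta$ is not point-domestic, and then diagonalising it writes $g$ as a product of two transvections whose centres span $R$. Conversely, the form of such a product is not alternating.
\end{proof}

\section{Point-domestic collineations}\label{sec:pd}

In this section $\theta\neq1$. Then some maximal singular subspace is not stable, so $r\geq1$ by Lemma~\ref{lem:rd}. If $\theta$ is point-domestic, then $r\geq 2$.

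\subsection{Preliminary observations}

\begin{lemma}\label{lem:oct}
If $\theta$ is point-domestic, then $\Pi$ is embeddable.
\end{lemma}

\begin{proof}
Suppose not. If a plane $M$ is non-domestic, then $X\mapsto(X^\theta)^\perp\cap M$ is a duality $\delta$ of $M$ with $x\in x^\delta$ for all points $x$. The line $J=x^\delta$ then contains the point $J^\delta$, and $y^\delta=J$ for every point $y\neq J^\delta$ of $J$, which is absurd. So $r=2$.

Let $L$ be a non-domestic line, let $M\supseteq L$ be a plane, and let $p=D(M)$, a fixed point by Lemma~\ref{lem:fix}. By thickness $L^\perp\cap(L^\theta)^\perp$ contains two further points $p',p''$. Follow $\theta$ by three projections between opposite planes:
\[
M=\<L,p\>\xrightarrow{\ \theta\ }\<L^\theta,p\>\longrightarrow\<L,p'\>\longrightarrow\<L^\theta,p''\>\longrightarrow M.
\]
The result is a duality $\delta$ of $M$. Each $x\in L$ is collinear with $x^\theta$, so $\delta$ interchanges the point $x$ and the line $xp$.

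Coordinatise $M$ by octonions so that $L$ is the line $X=0$ and $p$ is the point at infinity of the line $Y=0$. Then $\delta$ interchanges $(0,b)$ with the line $Y=b$, and the point at infinity of $L$ with the line at infinity. Hence there are maps $\alpha,\beta$ such that $\delta$ sends $(a,b)$ to the line $Y=\alpha(a)X+b$, and the line $Y=mX$ to $(\beta(m),0)$. Incidence gives $\alpha(a)\beta(m)=-ma$. With $u=\beta(1)\neq0$ we get $\alpha(a)=-au^{-1}$, so $(au^{-1})\beta(m)=ma$. Taking $a=1$ and $a=u$ gives $um=\beta(m)=mu$ for all $m$. So $u$ is a scalar, and then $am=ma$ for all $a,m$, a contradiction.
\end{proof}

\begin{prop}\label{prop:id}
Let $\Pi$ be embeddable. Then $\theta$ is point-domestic if and only if $\KK$ is commutative, $\tau=\sigma$, and
\begin{equation}\label{id}
f(gx,x)=tQ(x)\qquad\text{for all }x\in V,
\end{equation}
for some $t\in\KK$, where $t=0$ unless $\Pi$ is orthogonal. In this case $\mu^\sigma=\mu$ and
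\begin{equation}\label{quad}
g^2=tg-\eps\mu.
\end{equation}
\end{prop}

\begin{proof}
The condition is clearly sufficient. Let $\theta$ be point-domestic, and put $B(x,y)=f(gx,y)$ and $C(x,y)=B(x,y)+B(y,x)$. Then $B(x,x)=0$ for singular $x$, so $C$ vanishes on each singular subspace. On a non-domestic $r$-space $B$ is nonzero, skew, and linear in its second argument, hence also in its first. So $B(x,y)ab=B(xa,yb)=B(x,y)ba$ there, and $\KK$ is commutative. Since $B(xa,y)=(a^\tau)^\sigma B(x,y)$, we also have $\tau=\sigma$. Thus $B$ and $C$ are bilinear on $V$. From now on we write scalars on the left.

If $\Pi$ is symplectic, then \eqref{id} already holds. Otherwise, let $x\neq0$ be singular. By (S) the hyperplane $x^\perp$ is spanned by singular vectors, so $C(x,\cdot)=t_xf(x,\cdot)$ for some $t_x\in\KK$. If $x,y$ span a singular line, then $f(x,\cdot)$ and $f(y,\cdot)$ are independent, so $t_x=t_{x+y}=t_y$. By connectedness $t_x$ is a constant $t$. The singular vectors generate $V$ additively, so
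\begin{equation}\label{pol}
f(gx,y)+f(gy,x)=tf(x,y)\qquad\text{for all }x,y\in V.
\end{equation}
If $\sigma\neq1$, then $t=0$, as $f$ is not bilinear. Now $f(gx,x)-tQ(x)$ is additive in $x$ and vanishes on singular vectors, which proves \eqref{id}. Note that \eqref{pol} also holds in the symplectic case, with $t=0$.

Interchanging $x$ and $y$ in $f(gx,gy)=\mu f(x,y)^\sigma$ gives $\mu^\sigma=\mu$. Replacing $x$ by $gx$ in \eqref{pol} shows that $z=(g^2-tg+\eps\mu)x$ lies in $V^\perp$. If $x$ is singular, then $f(z,x)=0$ shows that $g^2x\perp x$. So $x,gx,g^2x$ span a singular subspace, $z$ is singular, and $z=0$. This proves \eqref{quad}.
\end{proof}

In the orthogonal case \eqref{id} gives
\begin{equation}\label{norm}
Q((a+bg)x)=(a^2+tab+\mu b^2)\,Q(x)\qquad(a,b\in\KK).
\end{equation}

\subsection{Class II collineations}

\begin{proof}[Proof of Theorem~\ref{T2}]
Each listed map satisfies $f(gx,x)=0$ for singular $x$, by direct substitution. Those in $(a)$--$(d)$ visibly fix points. Those in $(e)$ do not, since $g-\lambda$ is invertible for all $\lambda\in\KK$.

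Conversely, let $\theta$ be point-domestic, so that Lemma~\ref{lem:oct} and Proposition~\ref{prop:id} apply. Suppose first that $\theta$ fixes a point, and scale $g$ to fix a nonzero vector. By \eqref{quad} we have $t=1+\mu$ and $(g-1)(g-\mu)=0$ if $\Pi$ is orthogonal, and $\mu=1$ and $g^2=1$ otherwise.

\emph{$\Pi$ orthogonal, $\mu\neq1$.} The space $V$ is the direct sum of the eigenspaces $(g-1)V$ and $(g-\mu)V$, which are singular by \eqref{norm}. This is $(c)$.

\emph{$\Pi$ orthogonal with $\mu=1$, or symplectic in characteristic $2$.} Here $(g-1)^2=0$. The subspace $R=(g-1)V$ is singular, by \eqref{norm} or \eqref{pol} respectively. The form $f((g-1)x,y)$ is alternating by \eqref{id}, and has radical $R^\perp$. Putting it in standard form gives a basis $a_1,b_1,\ldots,a_i,b_i$ of $R$ with
\[
gx=x+\sum_{j=1}^i\big(f(a_j,x)b_j-f(b_j,x)a_j\big).
\]
So $g$ is the product of the axial elations with axes $\<a_j,b_j\>$. This is $(a)$.

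\emph{$\Pi$ symplectic in characteristic not $2$.} The two eigenspaces of the involutory isometry $g$ are orthogonal. After replacing $g$ by $-g$ if necessary, this is $(b)$.

\emph{$\Pi$ Hermitian.} Let $\FF$ be the fixed field of $\sigma$. As $g$ is a $\sigma$-semilinear involution, $V=\KK\otimes_\FF V_0$ with $V_0=\{x\mid gx=x\}$. On $V_0$ the form $f$ is nondegenerate, takes values in $\FF$, and is alternating by \eqref{id}. Its singular subspaces have dimension at most $n$, so $V_0$ is finite-dimensional, and a symplectic basis gives $(d)$.

Suppose now that $\theta$ fixes no point. By \eqref{quad}, $\bA=\KK+\KK g$ is a ring of additive maps of $V$, with $ga=a^\sigma g$ for $a\in\KK$. If $x\neq0$ is singular, then $\bA x$ is a singular line, so every nonzero element of $\bA$ sends $x$ to a nonzero singular vector. Thus $\bA$ has no zero divisors. Being finite-dimensional over the fixed field of $\sigma$, it is a division ring. This is $(e)$.

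It remains to find $r$. It is even, since $f(gx,y)$ is nondegenerate and alternating on a non-domestic subspace. If $r\leq n-2$, then by Proposition~\ref{prop:lin} the map $g$ is linear and has an eigenspace of codimension $r$. This is impossible in $(c)$, $(d)$ and $(e)$, so there $r=2\lfloor n/2\rfloor$. In $(a)$ and $(b)$ the least codimension of an eigenspace is $2i\leq n$, so $r\leq2i$. If $r<2i$, then $r\leq n-2$, and an eigenspace of codimension $r$ is a contradiction.
\end{proof}

\subsection{Class III collineations}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $\sigma=1$, then $\bA$ is a quadratic extension field of $\KK$. Otherwise it is a quaternion algebra over the fixed field $\FF$ of $\sigma$. The stable subspaces of $V$ are exactly its $\bA$-subspaces. In particular $\dim V$ is not odd, so $\Pi$ is not parabolic. If $\Pi$ is not orthogonal, then $g^2=\mu$ and $\theta$ is an involution.

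Let $*$ be the involution of $\bA$ that fixes $\KK$ pointwise and has $g^*=t-\eps g$. It is trivial in the symplectic case and is the conjugation of $\bA/\KK$ in the orthogonal case. In the Hermitian case it is nonstandard, with fixed space $\KK+\FF g$. Define
\[
h(x,y)=f(x,y)\,g-\eps f(gx,y)\in\bA.
\]
Recall that $t\neq0$ only if $\sigma=1$ and $\eps=1$. By \eqref{pol} we have $f(x,gy)=tf(x,y)-\eps f(gx,y)^\sigma$, so with \eqref{quad} we obtain
\begin{align*}
h(x,gy)&=f(x,gy)\,g-\eps\mu f(x,y)^\sigma=f(x,y)^\sigma g^2-\eps f(gx,y)^\sigma g=g\,h(x,y),\\
h(y,x)&=\eps g\,f(x,y)-tf(x,y)+\eps f(gx,y)=-h(x,y)^*.
\end{align*}
Thus $h$ is a skew-Hermitian form over $(\bA,*)$, and $h(x,y)=0$ if and only if $\bA x\perp\bA y$.

The points of $\Pi'$ are the $\bA x$ with $x\neq0$ singular. The $\bA$-linearity of $h(x,\cdot)$ gives the one-or-all axiom, and $\Pi'$ is nondegenerate because $\Pi$ is. A stable singular subspace $X$ that is not maximal in $\Pi$ extends to $X+\bA x$ for any singular $x\in X^\perp\setminus X$. So $n$ is even and $\Pi'$ is a polar space of rank $n/2$ over $\bA$.

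By \eqref{id}, $h(x,x)$ equals $(g-g^*)Q(x)$ in the orthogonal case and $f(x,x)g$ otherwise. So $\Pi'$ is the polar space of $h$, unless $\Pi$ is orthogonal and $\bA/\KK$ is inseparable. Moreover $\dim_\bA V=n$ if $\dim_\KK V=2n$. In the inseparable case $h$ is alternating. If $\Pi$ is then hyperbolic, write $V=M\oplus M'$ with $M,M'$ opposite maximal subspaces of $\Pi'$, and choose $\bA$-bases of $M$ and $M'$ that are dual under $h$. Then $Q(m+m')=f(m,m')$ is the coefficient of $g$ in $h(m,m')=\sum Y_{-j}Y_j$, which gives the stated equation.

Let $\Pi$ be orthogonal, and let $u$ be a semilinear bijection with $ux=a_xx$, $a_x\in\bA$, for all $x\neq0$. For $\bA$-independent $x,y$ additivity gives $a_x=a_{x+y}=a_y$, so $u\in\bA$. By \eqref{norm}, $u$ is a similitude. It is point-domestic since $\bA x$ is singular for singular $x$, and it fixes no point unless $u\in\KK$.

Let $\Pi$ be Hermitian. The collineations fixing all points of $\Pi'$ form a group of point-domestic collineations. By Proposition~\ref{prop:id} each nontrivial one is $\sigma$-semilinear. So the product of any two nontrivial ones is trivial, and the group is $\{1,\theta\}$.

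For the converse, each of the rings in question is generated over $\KK$ by an element $\gamma$ with $\gamma a=a^\sigma\gamma$ and $\gamma^2=t\gamma-\eps\mu$. Here $\mu=\mu^\sigma\neq0$, and $t=0$ unless $\Pi$ is hyperbolic. Write $V=M\oplus M'$, with $M,M'$ singular and with bases satisfying $f(e_j,e'_k)=\delta_{jk}$. Define a $\sigma$-semilinear map $g$ by setting, for odd $j$,
\[
ge_j=e_{j+1},\qquad ge_{j+1}=te_{j+1}-\eps\mu e_j,\qquad ge'_j=te'_j+\mu e'_{j+1},\qquad ge'_{j+1}=-\eps e'_j.
\]
The identities $f(gx,gy)=\mu f(x,y)^\sigma$ and \eqref{pol} hold on pairs of basis vectors, hence on $V$. As $g$ stabilises $M$ and $M'$, it is a similitude satisfying \eqref{id}. By \eqref{quad}, $\KK+\KK g$ is the given division ring, so we are in case $(e)$.
\end{proof}

\end{document}
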